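\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sX}{\mathscr X}
\newcommand{\LL}{\mathbb L}
\newcommand{\cc}{\mathbb C}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}

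\begin{document}
\title[Morita invariance without a twist]{Morita invariance of spectral triples without a modular twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaad proved that Morita equivalent operator $*$-algebras have the same twisted spectral triples, up to bounded modular perturbations. We remove the twist. Every such Morita equivalence induces a bijection between ordinary selfadjoint spectral triples over dense algebras of compactly supported elements, up to locally bounded perturbations, and this bijection preserves summability. No completeness or projectivity is assumed. For operator $*$-algebras with local units we show that Kaad's unbounded bivariant $K$-theory is isomorphic to the untwisted theory. The main tool is a gluing theorem, which assembles locally given operators into one selfadjoint and regular operator. Counterexamples show that compact supports and locally bounded perturbations are both needed, and that untwisting can fail without local units.
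\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A Morita equivalence of unital $*$-algebras transports noncommutative geometries. If $\sA = pM_n(\sB)p$ for a full projection $p$, then Connes' formula $D \mapsto p \diag(D) p$ turns spectral triples over $\sB$ into spectral triples over $\sA$. It is a bijection modulo bounded perturbations and unitary equivalences, \cite{Con}. For $C^*$-algebras without a unit the appropriate notion of Morita equivalence is Rieffel's, \cite{Rie}. It gives an isomorphism in $K$-homology, but $K$-homology forgets how fast the eigenvalues of $D$ grow.
\medskip

Kaad \cite{Kaa:MI} found a non-unital version of the first statement. He defined Morita equivalence for operator $*$-algebras $\C A$ and $\C B$, which play the role of $C^1$-functions inside their $C^*$-completions $A$ and $B$. His main theorem is that the equivalence bimodule $\C X$ induces an isomorphism
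\begin{equation}\label{eq:kaad}
\C X \hot_{\C B} : \text{Mod-Spec}(\C B)/\!\sim_{\rm bmp} \;\to\; \text{Mod-Spec}(\C A)/\!\sim_{\rm bmp}.
\end{equation}
The objects here are \emph{modular} spectral triples. Their commutator condition, and the equivalence relation, are twisted by an auxiliary positive operator $\De$. Even when the input is an ordinary spectral triple, the output is in general twisted. The twist answers two difficulties, \cite{Kaa:DAH}: the projection describing the bimodule need not be differentiable, and the compressed operator need not have a selfadjoint extension. The operator $i\,d/dt$ on a half-line is the basic example.
\medskip

We show that both difficulties can be overcome with ordinary spectral triples. A \emph{local algebra} is a dense $*$-subalgebra $\sA$ of a $C^*$-algebra, with positive contractions $e_n \in \sA$ such that $e_{n+1}e_n = e_n$ and each element of $\sA$ is fixed by some $e_n$. The model is $C_c^\infty(M)$. We write $D_1 \sim_{\rm lb} D_2$ when, after a unitary equivalence, $(D_1 - D_2)e_n$ is bounded for every $n$. Our first result has exactly the hypothesis of \eqref{eq:kaad}.

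\begin{thm}\label{t:A}
Let $\C A$ and $\C B$ be Morita equivalent operator $*$-algebras. There are local algebras $\sA \subseteq A$ and $\sB \subseteq B$ with the following properties.
\begin{enumerate}
\item Every spectral triple over $\C A$ is a spectral triple over $\sA$, and likewise for $\C B$ and $\sB$.
\item The unbounded Kasparov product with the equivalence bimodule is an isomorphism
\[
{\rm Spectral}(\sB)/\!\sim_{\rm lb} \;\to\; {\rm Spectral}(\sA)/\!\sim_{\rm lb}
\]
between classes of ordinary selfadjoint spectral triples.
\item This isomorphism and its inverse preserve summability with respect to every ideal of compact operators.
\end{enumerate}
Statements $(1)$ and $(2)$ also hold for unbounded Kasparov modules with coefficients in any $\sigma$-unital $C^*$-algebra.
\end{thm}

In fact $(2)$ and $(3)$ hold for every algebraic Morita equivalence of local algebras, with no operator space structure at all (Theorem \ref{t:morita}). For unital algebras this is Connes' statement.

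We say that $\C A$ has \emph{local units} if it contains such a sequence $\{e_n\}$ which is an approximate identity for $A$. This holds for unital operator $*$-algebras, for the minimal operator $*$-algebra of any spectral triple, and for the algebras attached to manifolds and group actions in \cite{Kaa:MI}. The elements fixed by some $e_n$ then form a local algebra $\C A_c$, and one may take $\sA = \C A_c$ and $\sB = \C B_c$ in Theorem \ref{t:A}. Our second result says that the untwisted theory is exactly as fine as the twisted one.

\begin{thm}\label{t:B}
If $\C A$ has local units, then there is a canonical isomorphism
\[
\text{\rm Mod-Spec}(\C A)/\!\sim_{\rm bmp} \;\cong\; {\rm Spectral}^{\rm cb}(\C A_c)/\!\sim_{\rm lb},
\]
where the superscript means that $[D,\cdot]$ is locally completely bounded. These isomorphisms carry \eqref{eq:kaad} to the product of Theorem \ref{t:A}. The same holds with coefficients.
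\end{thm}

One would like to keep the algebras $\C A$ and $\C B$ themselves, to use only bounded perturbations, and to untwist without local units. Each of these is impossible (Section \ref{s:counter}):
\begin{enumerate}
\item There is an operator $*$-algebra, Morita equivalent to $C^1(\mathbb T)$, over which every odd $q$-summable spectral triple with $q < 3$ is trivial in $K$-homology.
\item Bounded perturbations are already too few for the algebra of finite matrices.
\item Over an operator $*$-algebra without local units, a modular spectral triple may have no untwisting over any dense subalgebra of $A$.
\end{enumerate}
There are two further limitations. Our product operator is obtained by an inductive construction, so only its class is canonical. In the absence of local units, the algebras in Theorem \ref{t:A} depend on the bimodule and need not be contained in $\C A$ and $\C B$.
\medskip

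Both theorems rest on a gluing theorem, Theorem \ref{t:glue}. A modular cycle, or a bimodule together with a spectral triple, determines an operator on the support of each $e_n$ up to bounded errors. A partition of unity gives a symmetric operator. We make it selfadjoint by adding infinitely many bounded perturbations whose supports move to infinity. Each of them brings finitely many more vectors close to the ranges of $D \pm i$.
\medskip

Selfadjoint untwisted products were constructed by Mesland \cite{Mes}, Kaad and Lesch \cite{KaLe:SF}, and Mesland and Rennie \cite{MeRe}, under projectivity or completeness hypotheses. Kaad \cite{Kaa:UKM} removed those hypotheses by introducing the twist. Goffeng, Mesland and Rennie \cite{GMR} untwist twisted spectral triples by a logarithm, which keeps the $K$-homology class but changes the growth of the eigenvalues; see also \cite{MaRe}. The homotopy relations of \cite{DuMe,Kaa:UP} recover $KK$-theory. Deeley, Goffeng and Mesland \cite{DGM} prove that their bordism groups are invariant under finitely generated projective Morita equivalences. Neither homotopy nor bordism preserves summability.

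We borrow several ideas. Local algebras in this sense go back to Rennie \cite{Ren}. Locally bounded perturbations were studied by van den Dungen \cite{Dun:LB}, who gave completeness conditions under which they \emph{preserve} selfadjointness; we use them to \emph{produce} it. The localized operators $kDk$ come from \cite{Kaa:DAH,KaSu}. In \cite{Dun:LH}, following Higson, the bounded transforms of such operators are glued by a partition of unity.
\medskip

Sections \ref{s:diff} and \ref{s:local} contain the preliminaries. Atlases are introduced in Section \ref{s:atlas} and glued in Section \ref{s:glue}. Section \ref{s:prod} constructs the product. Theorem \ref{t:A} is proved in Section \ref{s:opalg} and Theorem \ref{t:B} in Section \ref{s:untwist}. The counterexamples are in Section \ref{s:counter}. In Section \ref{s:geo} we treat arbitrary Riemannian metrics, group actions without derivative bounds, and elliptic operators on incomplete manifolds.

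\section{Differentiable operators}\label{s:diff}
Fix a $\sigma$-unital $C^*$-algebra $C$. Hilbert modules are over $C$ unless we say otherwise, and $\LL$ denotes the bounded adjointable operators. All $C^*$-correspondences are countably generated and non-degenerate, and the left action is suppressed. For two maps on a common domain, $P \doteq Q$ means that $P - Q$ is the restriction of a bounded adjointable operator. The letters $K$ and $K'$ denote bounded adjointable operators which may change from one formula to the next.

Every statement has an odd and an even version. In the even version the modules are graded and the unbounded operators are odd, while algebra elements, modular operators and the maps $\Phi$ below are even. All our constructions respect these parities.

\begin{dfn}
Let $S_1$ and $S_2$ be selfadjoint and regular operators on $Y_1$ and $Y_2$. An operator $T \in \LL(Y_2,Y_1)$ is \emph{differentiable} (from $S_2$ to $S_1$) when $T\Dom S_2 \subseteq \Dom S_1$ and $S_1T - TS_2$ extends to an operator $\de(T) \in \LL(Y_2,Y_1)$.
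\end{dfn}

We use the following standard facts. Differentiability can be checked on a core. It is preserved by sums, products and adjoints; the Leibniz rule holds and $\de(T^*) = -\de(T)^*$. The map $\de$ is closed in operator norm. A smooth function of a selfadjoint differentiable operator is differentiable, because $\|\de(e^{itT})\| \leq |t|\,\|\de(T)\|$. Finally,
\begin{equation}\label{eq:res}
T(S_2+i)^{-1} = (S_1+i)^{-1}\big(T + \de(T)(S_2+i)^{-1}\big).
\end{equation}

For a selfadjoint and regular $S$ on $Y$ we put $R_j = ij(S+ij)^{-1}$, $j \in \mathbb N$. These contractions converge strongly to $1$. The next lemma is an abstract form of Friedrichs' mollifier lemma.

\begin{lemma}\label{l:fried}
Let $T \in \LL(Y)$ be differentiable and let $w \in Y$ satisfy $Tw \in \Dom S$. Then $TSR_jw \to STw - \de(T)w$.
\end{lemma}
\begin{proof}
We have $TR_j - R_jT = (S+ij)^{-1}\de(T)R_j$ and $S(S+ij)^{-1} = 1 - R_j$. Hence
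\[
STR_jw = R_jSTw + (1-R_j)\de(T)R_jw \to STw.
\]
Now subtract $\de(T)R_jw$.
\end{proof}

We also need the \emph{local-global principle} of Pierrot and Kaad--Lesch, \cite{Pie,KaLe:LG}. It states that a densely defined symmetric operator $T$ on $Y$ has selfadjoint and regular closure if and only if, for every representation of $C$ on a Hilbert space $H$, the operator $T \otimes 1$ on $Y \hot_C H$ is essentially selfadjoint. The following consequence is due to Kaad, \cite{Kaa:DAH}.

\begin{lemma}\label{l:kSk}
If $k \in \LL(Y)$ is selfadjoint and differentiable, then $kSk : \Dom S \to Y$ has selfadjoint and regular closure.
\end{lemma}
\begin{proof}
By the local-global principle we may assume that $Y$ is a Hilbert space. We have $kSk = k^2S + k\de(k)$. If $\zeta$ lies in the domain of the adjoint, then $k^2\zeta \in \Dom S$. By Lemma \ref{l:fried} the sequence $kSkR_j\zeta$ converges, so $\zeta$ lies in the domain of the closure.
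\end{proof}

\section{Local algebras and their cycles}\label{s:local}
\begin{dfn}
A \emph{local algebra} is a dense $*$-subalgebra $\sA$ of a $C^*$-algebra $A$, together with elements $e_n \in \sA$, $n \geq 1$, such that $0 \leq e_n \leq 1$, $e_{n+1}e_n = e_n$, and $\sA$ is the union of the algebras
\[
\sA_n = \{a \in \sA \mid e_na = a = ae_n\}.
\]
\end{dfn}

The $e_n$ form an approximate identity for $A$, and $e_me_n = e_n$ for $m > n$. We put $e_0 = 0$, and we use the same letters $e_n$ for all local algebras.

As in \cite{Kaa:MI}, an \emph{operator $*$-algebra} $\C A$ is an operator space and a $*$-algebra whose matrix norms are submultiplicative and invariant under the involution. It comes with a completely bounded inclusion as a dense $*$-subalgebra of a $\sigma$-unital $C^*$-algebra $A$. Its unitalization is $\widetilde{\C A}$.

\begin{dfn}
An operator $*$-algebra $\C A$ has \emph{local units} when it contains an approximate identity $\{e_n\}$ for $A$ with $0 \leq e_n \leq 1$ and $e_{n+1}e_n = e_n$. We fix such a sequence and put $\C A_n = \{a \in \C A \mid e_na = a = ae_n\}$. The union $\C A_c$ of these algebras is a local algebra. A linear map from $\C A_c$ to an operator space is \emph{locally completely bounded} (l.c.b.) when it is completely bounded on each $\C A_n$.
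\end{dfn}

Fix smooth functions $f_n : \mathbb R \to [0,1]$ with $f_n(t) = 0$ for $t \leq 2^{-n-1}$ and $f_n(t) = 1$ for $t \geq 2^{-n}$. The next lemma applies whenever the norm of $\C A$ is equivalent to the graph norm of a derivation.

\begin{lemma}
If $\|ab\|_{\C A} \leq c\,(\|a\|_{\C A}\|b\|_A + \|a\|_A\|b\|_{\C A})$ for some constant $c$, then $\C A$ has local units.
\end{lemma}
\begin{proof}
Approximate a countable approximate identity of $A$ by elements $a_n \in \C A$. For small $\ep_n > 0$, the element $h = \sum \ep_na_n^*a_n$ lies in $\C A$ and is strictly positive in $A$. Put $v(t) = e^{ith} - 1$. From $v(2t) = v(t)^2 + 2v(t)$ we get $\|v(2t)\|_{\C A} \leq (4c+2)\|v(t)\|_{\C A}$, so $v$ grows polynomially in $\C A$. By Fourier inversion, $f(h) \in \C A$ for every smooth $f$ with $f(0) = 0$. Take $e_n = f_n(h)$.
\end{proof}

Our cycles are the unbounded Kasparov modules of Baaj and Julg, \cite{BaJu}.

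\begin{dfn}
A \emph{cycle} over a dense $*$-subalgebra $\sA \subseteq A$ is a pair $(X,D)$, where $X$ is a $C^*$-correspondence from $A$ to $C$ and $D$ is selfadjoint and regular on $X$, such that every $a \in \sA$ is differentiable and $a(D+i)^{-1}$ is compact. For $C = \cc$ it is a \emph{spectral triple}. A spectral triple is \emph{$\C I$-summable}, for an ideal $\C I$ of compact operators, when $a(D+i)^{-1} \in \C I$ for all $a \in \sA$. A cycle over $\C A_c$ is \emph{l.c.b.} when $a \mapsto \de(a)$ is.
\end{dfn}

\begin{dfn}
Two cycles $(X,D_1)$ and $(X,D_2)$ over a local algebra $\sA$ are \emph{locally bounded perturbations} of each other when every $e_n$ is differentiable from $D_2$ to $D_1$.
\end{dfn}

This relation is symmetric by taking adjoints, and transitive since $e_n = e_{n+1}e_n$. Together with unitary equivalence it defines $\sim_{\rm lb}$. The classes form a graded abelian monoid $\Psi_*(\sA,C)$ under direct sum. The Leibniz rule for $a = e_nae_n$ shows that being l.c.b.\ is a property of the class. We write $\Psi_*^{\rm cb}(\C A_c,C)$ for the corresponding submonoid.

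\begin{conv}
Sections \ref{s:atlas}--\ref{s:prod} have two readings. For general local algebras, omit all references to complete boundedness. For algebras of the form $\C A_c$, keep them and take all cycles to be l.c.b.
\end{conv}

\section{Charts and atlases}\label{s:atlas}
Let $\sA$ be a local algebra and let $X$ be a $C^*$-correspondence from $A$ to $C$. The submodules $X_n = \{x \in X \mid e_nx = x\}$ increase, their union is dense, and $e_nX \subseteq X_{n+1}$.

\begin{dfn}
A \emph{chart} on $X$ is a pair $(S,\Phi)$, where $S$ is selfadjoint and regular on a Hilbert module $Y$ and $\Phi \in \LL(X,Y)$. It \emph{covers} $e_n$ when
\[
M_n = 1 - e_n(1 - \Phi^*\Phi)e_n
\]
is invertible. Two charts $(S_1,\Phi_1)$ and $(S_2,\Phi_2)$ are \emph{compatible} when $\Phi_1a\Phi_2^*$ is differentiable for all $a \in \sA$ and $a \mapsto \de(\Phi_1a\Phi_2^*)$ is l.c.b. An \emph{atlas} is a family of charts such that:
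\begin{enumerate}
\item any two of its charts, equal or not, are compatible;
\item every $e_n$ is covered by one of its charts;
\item $a\Phi^*(S+i)^{-1}$ is compact for each of its charts and all $a \in \sA$.
\end{enumerate}
\end{dfn}

Compatibility is symmetric. A cycle is the same thing as an atlas consisting of one chart $(D,1)$. If $(S,\Phi)$ covers $e_{n+1}$, then $L = M_{n+1}^{-1}e_{n+1}\Phi^*$ satisfies
\begin{equation}\label{eq:L}
L\Phi x = x \quad (x \in X_{n+1}), \qquad L\Phi e_n = e_n = e_n\Phi^*L^*.
\end{equation}
We do not know that $L$ is differentiable in any sense. The next lemma makes up for this.

\begin{lemma}\label{l:approx}
Let $(S,\Phi)$ belong to an atlas and cover $e_{n+1}$, and let $(S',\Phi')$ be any chart compatible with it. For $x \in X_n$ with $\Phi x \in \Dom S$, put
\[
w_j = R_jL^*x, \qquad \partial x = LS\Phi x - L\de(\Phi e_n\Phi^*)L^*x.
\]
\begin{enumerate}
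\item We have $e_n\Phi^*w_j \to x$ and $e_n\Phi^*Sw_j \to \partial x$.
\item For $a \in \sA$ we have $\Phi'ax \in \Dom S'$ and
\[
S'\Phi'ax = \Phi'a\,\partial x + \de(\Phi'ae_n\Phi^*)L^*x.
\]
\item On $\Dom S'$ we have $\partial\, e_{n-1}\Phi'^* \doteq e_{n-1}\Phi'^*S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:L} we have $e_n\Phi^*L^*x = x$, which gives the first limit. Lemma \ref{l:fried} applies to $T = \Phi e_n\Phi^*$ and $w = L^*x$, since $Tw = \Phi x$. Applying $L$ to its conclusion gives the second limit. For $(2)$, let $j \to \infty$ in
\[
S'\Phi'ae_n\Phi^*w_j = \Phi'ae_n\Phi^*Sw_j + \de(\Phi'ae_n\Phi^*)w_j
\]
and use that $S'$ is closed. For $(3)$, note that $LS\Phi e_{n-1}\Phi'^* \doteq L\Phi e_{n-1}\Phi'^*S'$ and use \eqref{eq:L}.
\end{proof}

\begin{prop}\label{p:trans}
If two charts are compatible with all charts of an atlas, then they are compatible with each other.
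\end{prop}
\begin{proof}
Call them $(S_1,\Phi_1)$ and $(S_2,\Phi_2)$. Fix $n \geq 2$ and a chart $(S,\Phi)$ of the atlas covering $e_{n+1}$. For $y \in \Dom S_2$ put $x = e_{n-1}\Phi_2^*y$. Lemma \ref{l:approx}$(3)$ gives $\partial x = e_{n-1}\Phi_2^*S_2y + Ky$. For $a \in \sA_{n-1}$, Lemma \ref{l:approx}$(2)$ then gives $\Phi_1a\Phi_2^*y \in \Dom S_1$ and
\[
S_1\Phi_1a\Phi_2^*y - \Phi_1a\Phi_2^*S_2y = \big(\Phi_1aK + \de(\Phi_1a\Phi^*)L^*e_{n-1}\Phi_2^*\big)y.
\]
The operator on the right is adjointable and completely bounded as a function of $a \in \sA_{n-1}$.
\end{proof}

\section{The gluing theorem}\label{s:glue}
\begin{thm}\label{t:glue}
For every atlas on $X$ there is a cycle $(X,D)$ over $\sA$ such that $(D,1)$ is compatible with all charts of the atlas. It is unique up to locally bounded perturbation. If $C = \cc$ and all the operators $a\Phi^*(S+i)^{-1}$ lie in $\C I$, then it is $\C I$-summable.
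\end{thm}

We fix an atlas for the rest of this section.

\subsection{A symmetric operator}
Let $\sE_n$ consist of the $x \in X_n$ with $\Phi x \in \Dom S$ for all charts of the atlas, and put $\sE = \bigcup_n \sE_n$. This is a $C$-submodule. It contains $a\Phi^*\Dom S$ for every chart and every $a \in \sA$, so it is dense by \eqref{eq:L}. By Lemma \ref{l:approx}$(2)$ it is invariant under $\sA$.

\begin{dfn}
A symmetric $C$-linear map $T : \sE \to X$ is \emph{admissible} when:
\begin{enumerate}
\item $Ta\Phi^* \doteq a\Phi^*S$ on $\Dom S$ for every chart and every $a \in \sA$, and the difference is l.c.b.\ in $a$;
\item for every $n$ there is an $m$ with $T\sE_n \subseteq X_m$.
\end{enumerate}
\end{dfn}

\begin{lemma}\label{l:adm}
An admissible operator exists.
\end{lemma}
\begin{proof}
For each $n$ choose a chart $(S,\Phi)$ covering $e_{n+1}$, and let $\partial : \sE_n \to X$ be as in Lemma \ref{l:approx}. Let $x,x' \in \sE_n$. Part $(1)$ of that lemma gives
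\[
\inn{S\Phi x, L^*x'} = \lim_j \inn{x, e_n\Phi^*SR_jL^*x'} = \inn{x,\partial x'}.
\]
Part $(2)$, with $a = e_n$, therefore gives
\[
\inn{\partial x,x'} = \inn{\Phi e_n\partial x, L^*x'} = \inn{x,\partial x'} - \inn{Nx,x'}, \qquad N = L\de(\Phi e_n^2\Phi^*)L^*.
\]
Since $N^* = -N$, the map $T_n = \partial + N/2$ is symmetric on $\sE_n$. It differs from $LS\Phi$ by a bounded adjointable operator. Hence, for any chart $(S',\Phi')$ of the atlas and $b \in \sA$ with $e_nb = b$,
\begin{equation}\label{eq:Tn}
T_nb\Phi'^* - b\Phi'^*S' = L\de(\Phi b\Phi'^*) + Kb\Phi'^* \quad \text{on } \Dom S',
\end{equation}
with $K$ independent of $b$.

Put $u_p = e_p - e_{p-1} \in \sA_{p+1}$ and define
\[
T = \sum_{p,q \geq 1,\ |p-q| \leq 1} u_pT_{p+q}u_q : \sE \to X.
\]
On $\sE_n$ only the terms with $q \leq n$ are non-zero. So $T$ is well defined and symmetric, and $T\sE_n \subseteq X_{n+2}$. We have $\sum_{|p-q| \leq 1}u_pu_q = u_q$ for fixed $q$, and $\sum_{q \leq n}u_qa = a$ for $a \in \sA_n$. Applying \eqref{eq:Tn} to each $T_{p+q}$ with $b = u_qa$ proves condition $(1)$.
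\end{proof}

\subsection{Selfadjointness}
An admissible operator need not be essentially selfadjoint, but its cut-offs are.

\begin{lemma}\label{l:cut}
If $T$ is admissible, then $e_mTe_m : \sE \to X$ has selfadjoint and regular closure for every $m$.
\end{lemma}
\begin{proof}
Put $b = e_m$, $e = e_{m+1}$ and $Q = bTb$, and choose a chart covering $e_{m+2}$. Then
\begin{equation}\label{eq:Q}
Q(1-e) = 0 \ \text{ on } \sE, \qquad Qe\Phi^* = b^2\Phi^*S + K \ \text{ on } \Dom S.
\end{equation}
We apply the local-global principle. Tensor with a Hilbert space representation of $C$, take closures and keep the notation. The identities \eqref{eq:L} and \eqref{eq:Q} persist, and the second one in \eqref{eq:Q} holds on the whole domain of the localized $S$.

Suppose that $Q^*\zeta = \pm i\zeta$. The first identity in \eqref{eq:Q} gives $e\zeta = \zeta$. The second gives $\Phi b^2\zeta \in \Dom S^* = \Dom S$. Put $w = L^*\zeta$, so that $e\Phi^*w = \zeta$ and $\Phi b^2\Phi^*w = \Phi b^2\zeta$. By Lemma \ref{l:fried} the sequence $\Phi b^2\Phi^*SR_jw$ converges. Applying $L$, so does $b^2\Phi^*SR_jw$. Thus the vectors $\zeta_j = e\Phi^*R_jw \in \Dom Q$ converge to $\zeta$, and $Q\zeta_j$ converges by \eqref{eq:Q}. Hence $\zeta \in \Dom Q$. Since $Q$ is symmetric, $\zeta = 0$.
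\end{proof}

The difference $e_mTe_m - T$ is unbounded, but it is supported far out. On finitely many vectors it can be imitated by a bounded operator which is also supported far out.

\begin{lemma}\label{l:absorb}
Let $T$ be admissible, let $F \subseteq X$ be finite, and let $n \in \mathbb N$ and $\ep > 0$. There are a selfadjoint $V \in \LL(X)$ and vectors $x_\eta^\pm \in \sE$ such that $Ve_n = 0$, the operator $T+V$ is admissible, and
\[
\|(T+V \pm i)x_\eta^\pm - \eta\| < \ep \qquad (\eta \in F).
\]
\end{lemma}
\begin{proof}
Choose $m \geq n+2$ with $T\sE_{n+2} \subseteq X_m$, and put $W = e_mTe_m - T$. Then $We_{n+1} = 0$ on $\sE$, and by symmetry $e_{n+1}W = 0$. By Lemma \ref{l:cut} there are $x_\eta^\pm \in \sE$ with
\[
\|(T+W \pm i)x_\eta^\pm - \eta\| < \ep.
\]
Choose $l > m$ so large that, for each of these finitely many vectors $x$ and for $z = (1-e_{n+1})x$, the vectors $x$, $Wx$, $Tz$ and $Te_mz$ lie in $X_l$. Let $Q$ be the closure of $e_lTe_l$, which is selfadjoint and regular by Lemma \ref{l:cut}. We have $Qz = Tz$ and $Qe_mz = Te_mz$. Define bounded selfadjoint operators
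\[
Q_j = Q(1+Q^2/j)^{-1}, \qquad u = e_l - e_{n+1}, \qquad V_j = u(e_mQ_je_m - Q_j)u.
\]
Since $ux = z$ and $Q_j \to Q$ pointwise on $\Dom Q$, we get
\[
V_jx \to uWz = uWx = Wx.
\]
Moreover $V_je_n = 0$ and $V_jX \subseteq X_{l+1}$, so $T+V_j$ is admissible. Take $V = V_j$ with $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:glue}]
Let $\eta_1,\eta_2,\ldots$ generate $X$ and let $T$ be admissible. We choose $V_1,V_2,\ldots$ inductively. At step $r$, apply Lemma \ref{l:absorb} to $T + V_1 + \cdots + V_{r-1}$ with $F = \{\eta_1,\ldots,\eta_r\}$, $\ep = 1/r$ and $n = n_r$. Here $n_r \geq r$ is so large that $X_{n_r}$ contains all vectors $x_\eta^\pm$ chosen at earlier steps.

On each $\sE_n$ only finitely many $V_r$ are non-zero. So $T_\infty = T + \sum_rV_r$ is a symmetric operator on $\sE$, and it satisfies condition $(1)$ of admissibility. The vectors chosen at step $r$ are annihilated by all later perturbations. Hence every $\eta_s$ lies in the closure of both submodules $(T_\infty \pm i)\sE$, and these submodules are dense. The closure $D$ of $T_\infty$ is therefore selfadjoint and regular, \cite[Chapter 9]{Lan}.

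Condition $(1)$ says that $(D,1)$ is compatible with every chart of the atlas. By Proposition \ref{p:trans} it is compatible with itself, which is the commutator condition for a cycle. Choose a chart covering $e_{n+1}$ and apply \eqref{eq:res} to $\Phi e_n$. This gives
\[
e_n(D+i)^{-1} = L\Phi e_n(D+i)^{-1} = M_{n+1}^{-1}\, e_{n+1}\Phi^*(S+i)^{-1}K,
\]
which proves compactness and the summability statement. Uniqueness follows from Proposition \ref{p:trans}.
\end{proof}

\section{The unbounded Kasparov product}\label{s:prod}
Let $\sA \subseteq A$ and $\sB \subseteq B$ be local algebras.

\begin{dfn}
A \emph{local correspondence} from $\sA$ to $\sB$ is a dense $\sA$-$\sB$-subbimodule $\sX$ of a $C^*$-correspondence $X$ from $A$ to $B$, such that $A$ acts on $X$ by compact operators, $\inn{\sX,\sX} \subseteq \sB$, and $a \mapsto \inn{\xi,a\eta}$ is l.c.b.\ for all $\xi,\eta \in \sX$.
\end{dfn}

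If $\xi \in \sX$ and $\inn{\xi,\xi} \in \sB_m$, then $\xi = \xi e_m$. In particular $\inn{\xi,a\eta}$ stays in a fixed $\sB_m$ as $a$ varies. For a cycle $(Y,D)$ over $\sB$, let $T_\xi : Y \to X \hot_B Y$ be the operator $y \mapsto \xi \otimes y$. The condition in the next theorem is a local form of Kucerovsky's connection condition, \cite{Kuc}.

\begin{thm}\label{t:prod}
Let $\sX$ be a local correspondence and let $(Y,D)$ be a cycle over $\sB$. There is a cycle $(X \hot_B Y, D_X)$ over $\sA$ such that
\begin{equation}\label{eq:conn}
e_nT_\xi \text{ is differentiable from $D$ to $D_X$ for all $n$ and all $\xi \in \sX$.}
\end{equation}
It is unique up to locally bounded perturbation, and it defines a homomorphism $\sX \hot_{\sB} : \Psi_*(\sB,C) \to \Psi_*(\sA,C)$. If $D$ is $\C I$-summable, then so is $D_X$.
\end{thm}
\begin{proof}
To a finite tuple $\xi = (\xi_1,\ldots,\xi_N)$ in $\sX$ we attach the chart
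\[
S = D^{\oplus N}, \qquad \Phi_\xi = (T_{\xi_1}^*,\ldots,T_{\xi_N}^*)^t : X \hot_B Y \to Y^{\oplus N}.
\]
These charts are compatible, since $\Phi_\xi a\Phi_\eta^*$ is the finite matrix $(\inn{\xi_p,a\eta_q})$ over $\sB$. For large $m$ the operator $T_{\xi_p}(D+i)^{-1} = T_{\xi_p}e_m(D+i)^{-1}$ is compact, and it lies in $\C I$ when $D$ is $\C I$-summable.

We have $\Phi_\xi^*\Phi_\xi = \Theta \otimes 1$, where $\Theta = \sum_p \xi_p\inn{\xi_p,\cdot}$. The compact operators on $X$ have an approximate identity consisting of such finite sums with $\xi_p \in X$. Since $e_n$ acts compactly and $\sX$ is dense, we can achieve $\|e_n(1-\Theta)e_n\| < 1$ with $\xi_p \in \sX$. So every $e_n$ is covered, and we have an atlas. We call it the \emph{product atlas}.

By the Leibniz rule for $aT_\xi = a\,e_nT_\xi$, a cycle satisfies \eqref{eq:conn} exactly when it is compatible with the product atlas. Theorem \ref{t:glue} now gives existence, uniqueness and summability. Since $T_\xi = T_\xi e_m$, condition \eqref{eq:conn} is unchanged by a locally bounded perturbation of $D$. It also respects direct sums and unitary equivalences.
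\end{proof}

\begin{prop}
The bounded transform $F_D = D(1+D^2)^{-1/2}$ induces a homomorphism $\Psi_*(\sA,C) \to KK_*(A,C)$. If $A$ is separable, then $[F_{D_X}] = [X] \hot_B [F_D]$.
\end{prop}
\begin{proof}
The operator $D_X \oplus D$ is a cycle over the $*$-algebra generated by $\sA$, $\sB$ and the off-diagonal operators $e_nT_\xi$. By \cite{BaJu}, its bounded transform commutes modulo compacts with the norm closure of this algebra. That closure contains $T_\xi$ and $T_\xi^*$ for all $\xi \in X$. So $F_{D_X}$ is an $F_D$-connection in the sense of \cite{CoSk}. The positivity condition is empty, because $[X]$ is represented by $(X,0)$. This proves the second claim.

If $D_1$ and $D_2$ are locally bounded perturbations of each other, then $D_1 \oplus D_2$ is a cycle over $M_2(\sA)$. The same argument shows that $F_{D_1}a - aF_{D_2}$ is compact for all $a \in A$, which proves the first claim.
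\end{proof}

\subsection{Morita invariance}
For an $A$-$B$-imprimitivity bimodule we compute in the linking algebra, so that the two inner products are $\xi\eta^* \in A$ and $\xi^*\eta \in B$.

\begin{dfn}
An \emph{equivalence bimodule} between $\sA$ and $\sB$ is a dense $\sA$-$\sB$-subbimodule $\sX$ of an $A$-$B$-imprimitivity bimodule $X$, such that $\sX\sX^* \subseteq \sA$, $\sX^*\sX \subseteq \sB$, and the maps $a \mapsto \xi^*a\eta$ and $b \mapsto \xi b\eta^*$ are l.c.b.\ for all $\xi,\eta \in \sX$.
\end{dfn}

Then $\sX$ and $\sX^*$ are local correspondences. Their completions are countably generated because $A$ and $B$ are $\sigma$-unital.

\begin{thm}\label{t:morita}
For an equivalence bimodule $\sX$, the map $\sX \hot_{\sB} : \Psi_*(\sB,C) \to \Psi_*(\sA,C)$ is an isomorphism with inverse $\sX^* \hot_{\sA}$. Both maps preserve $\C I$-summability. In the l.c.b.\ reading the same holds for $\Psi_*^{\rm cb}$.
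\end{thm}
\begin{proof}
Each $\xi \in \sX$ satisfies $\xi = e_n\xi e_n$ for large $n$. So \eqref{eq:conn} says that every $T_\xi$ is differentiable from $D$ to $D_X$. Then every $T_\xi^*$ is differentiable from $D_X$ to $D$. Under the unitary $X^* \hot_A (X \hot_B Y) \cong Y$, the operator $T_{\xi^*}$ becomes $T_\xi^*$. Thus $D$ itself satisfies \eqref{eq:conn} for the correspondence $\sX^*$ and the cycle $D_X$. By uniqueness, $(D_X)_{X^*} \sim_{\rm lb} D$. The other composition is handled by exchanging $\sX$ and $\sX^*$.
\end{proof}

\section{Morita equivalent operator $*$-algebras}\label{s:opalg}
We recall what we need from \cite[Sections 3--7]{Kaa:MI}. An operator $*$-correspondence $\C X$ from $\C A$ to $\C B$ is an operator $\C A$-$\C B$-bimodule which is dense in a $C^*$-correspondence $X$ and whose inner product is a completely contractive pairing with values in $\C B$. It is \emph{compact} when $A$ acts on $X$ by compact operators. Two of them, $\C X$ and $\C X'$, are \emph{in duality} when their completions can be identified as $C^*$-correspondences in such a way that the inner product restricts to a completely bounded pairing $\C X \times \C X' \to \C B$.

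A compact $\C X$ is a \emph{Morita equivalence} when there is a compact $\C Y$ from $\C B$ to $\C A$ such that $\C X \hot_{\C B} \C Y$ is joined to $\C A$, and $\C Y \hot_{\C A} \C X$ to $\C B$, by finite chains of dualities. The tensor product $\C X \hot_{\C B} \C Y$ contains the elementary tensors and has completion $X \hot_B Y$. Our first step is to eliminate the chains.

\begin{lemma}\label{l:W}
In this situation $X$ is an imprimitivity bimodule, and $Y$ can be identified with $X^*$ in such a way that $\C W = \C X \cap \C Y^*$ is dense in $X$. The space $\C W$ is an $\C A$-$\C B$-bimodule with $\C W\C W^* \subseteq \C A$ and $\C W^*\C W \subseteq \C B$.
\end{lemma}
\begin{proof}
An invertible $C^*$-correspondence is an imprimitivity bimodule, \cite[Lemma 2.4]{EKQR}. Let $\C Z_0 = \C A, \C Z_1,\ldots,\C Z_r = \C X \hot_{\C B} \C Y$ be a chain of dualities. Using its unitaries, we regard each $\C Z_p$ as a dense left $\C A$-submodule of $A$, with $\C Z_{p-1}^*\C Z_p \subseteq \C A$. The unitary $X \hot_B Y \cong A$ gives an identification $Y \cong X^* \hot_A X \hot_B Y \cong X^*$, under which it becomes multiplication. Thus $\C X\C Y \subseteq \C Z_r$.

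Let products of subspaces denote linear spans. Put $\C J_0 = \C A$ and $\C J_p = (\C J_{p-1}\C Z_{p-1})^*$. By induction, $\C J_p$ is contained in $\C A$, is dense in $A$, and satisfies
\[
\C J_p\C Z_p = \C Z_{p-1}^*(\C J_{p-1}^*\C Z_p) \subseteq \C A.
\]
The subspace
\[
(\C J_r\C X\C Y)^*\C X = \C Y^*(\C X^*\C J_r^*\C X)
\]
is dense in $X$. The left side lies in $\C A\C X \subseteq \C X$, and the right side lies in $\C Y^*\C B \subseteq \C Y^*$. So $\C W$ is dense. The remaining claims follow from $\C X^*\C X \subseteq \C B$ and $\C Y^*\C Y \subseteq \C A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
If $\C A$ and $\C B$ have local units, then $\bigcup_n e_n\C We_n$ is an equivalence bimodule between $\C A_c$ and $\C B_c$, in both readings. Theorem \ref{t:morita} applies.

In general, choose $w_1,w_2,\ldots \in \C W$ which generate $X$ both as a right $B$-module and as a left $A$-module. Scale them so that $\sum_p(\|w_p\|_{\C X} + \|w_p^*\|_{\C Y}) < \infty$. Then
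\[
h_A = \sum_p w_pw_p^* \in \C A \qquad \text{and} \qquad h_B = \sum_p w_p^*w_p \in \C B
\]
are strictly positive in $A$ and $B$. Let $\sL^+$ be the $*$-subalgebra of the linking algebra generated by $\C A$, $\C B$, $\C W$ and all $f_n(h_A)$ and $f_n(h_B)$. Put
\[
E_n = f_n(h_A) \oplus f_n(h_B), \qquad \sL = \bigcup_n E_n\sL^+E_n = \begin{pmatrix} \sA & \sX \\ \sX^* & \sB \end{pmatrix}.
\]
The corners $\sA$ and $\sB$ are local algebras, and $\sX$ is an equivalence bimodule between them. Theorem \ref{t:morita} gives $(2)$ and $(3)$.

To prove $(1)$, let $(Z,D)$ be a cycle over $\C B$. The derivation $\de$ is bounded on $\C B$ by the closed graph theorem. Hence a finite or infinite matrix whose entries are absolutely summable in $\C B$ is differentiable with respect to direct sums of copies of $D$.

Let $\Omega$ be the row $(w_1,w_2,\ldots)$ and put $g_n(t) = f_n(t)/t$. Then
\[
f_n(h_A) = \Omega\, g_n(\Omega^*\Omega)\,\Omega^*.
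\]
Take a word in the generators of $\sL^+$ which lies in the $B$-corner, and make this substitution for every letter $f_n(h_A)$. The word becomes a product of factors of three kinds: $f_n(h_B)$, $g_n(\Omega^*\Omega)$, and absolutely summable matrices over $\C B$, such as $\Omega^*a\Omega$ or $\Omega^*aw$ with $a \in \widetilde{\C A}$ and $w \in \C W$. All these factors are differentiable. So $(Z,D)$ is a cycle over $\sB$. The argument for $\sA$ is the same, with the row $(w_1^*,w_2^*,\ldots)$.
\end{proof}

\section{Untwisting unbounded modular cycles}\label{s:untwist}
We recall the definitions of \cite[Sections 8 and 9]{Kaa:MI}. An \emph{unbounded modular cycle} $(X,P,\De)$ from $\C A$ to $C$ consists of a $C^*$-correspondence $X$ from $A$ to $C$, a selfadjoint and regular operator $P$, and a positive $\De \in \LL(X)$ with dense image, such that:
\begin{enumerate}
\item[(M1)] $a(P+i)^{-1}$ is compact for all $a \in A$;
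\item[(M2)] for $a \in \widetilde{\C A}$ we have $a\De\Dom P \subseteq \Dom P$ and $Pa\De - \De aP = \De^{1/2}\rho(a)\De^{1/2}$ on $\Dom P$, where $\rho : \widetilde{\C A} \to \LL(X)$ is completely bounded;
\item[(M3)] $V_ja \to a$ in norm for all $a \in A$, for one and hence every countable approximate identity $\{V_j\}$ of $C^*(\De)$.
\end{enumerate}
For $C = \cc$ it is a modular spectral triple. The cycle $(X,P_1,\De_1)$ is a \emph{bounded modular perturbation} of $(X,P_2,\De_2)$ when $a\De_2\Dom P_2 \subseteq \Dom P_1$ and
\begin{equation}\label{eq:bmp}
P_1a\De_2 - \De_1aP_2 = \De_1^{1/2}\rho(a)\De_2^{1/2} \quad \text{on } \Dom P_2
\end{equation}
for all $a \in \widetilde{\C A}$ and some completely bounded $\rho : \widetilde{\C A} \to \LL(X)$. These perturbations and unitary equivalences generate $\sim_{\rm bmp}$, and the quotient monoid is $UK_*(\C A,C)$.

\begin{dfn}
A cycle $(X,D)$ over a dense $*$-subalgebra $\sA \subseteq A$ \emph{untwists} $(X,P,\De)$ when, for all $a \in \sA$,
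\[
a\De\Dom P \subseteq \Dom D \qquad \text{and} \qquad Da\De \doteq aP \ \text{ on } \Dom P.
\]
\end{dfn}

Taking adjoints, this is equivalent to $a\Dom D \subseteq \Dom P$ and $Pa \doteq \De aD$ on $\Dom D$, for all $a \in \sA$. Over a local algebra the condition is unchanged by locally bounded perturbations of $D$.

For the rest of this section $\C A$ has local units. The following theorem, together with Proposition \ref{p:compare}, is Theorem \ref{t:B}.

\begin{thm}\label{t:untwist}
Every unbounded modular cycle from $\C A$ to $C$ is untwisted by an l.c.b.\ cycle over $\C A_c$, which is unique up to locally bounded perturbation. This defines an isomorphism
\[
UK_*(\C A,C) \cong \Psi_*^{\rm cb}(\C A_c,C).
\]
Moreover, any two equivalent modular cycles are joined by a unitary equivalence and two bounded modular perturbations.
\end{thm}

\subsection{The atlas of a modular cycle}
By (M2) with $a = 1$, the operator $\De$ is differentiable with respect to $P$. For each real $f \in C_c^\infty((0,\infty))$ choose a smooth $g : \mathbb R \to (0,\infty)$ with $g(t) = t^{-1/2}$ on the support of $f$, and put
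\[
S = g(\De)Pg(\De), \qquad \Phi = f(\De), \qquad \Lambda = (f/t)(\De).
\]
The operators $g(\De)^{\pm1}$, $\Phi$ and $\Lambda$ are differentiable with respect to $P$. So $S$ is closed on $\Dom P$, and it is selfadjoint and regular by Lemma \ref{l:kSk}. Since $g(\De)^2\Phi = \Lambda$, we have
\begin{equation}\label{eq:SP}
\Phi = \De\Lambda, \qquad S\Phi \doteq \Lambda P, \qquad \Phi S \doteq P\Lambda \qquad \text{on } \Dom P.
\end{equation}

\begin{lemma}\label{l:modatlas}
The charts $(S,\Phi)$ form an atlas over $\C A_c$. They are compatible with the charts of any bounded modular perturbation of $(X,P,\De)$, and with $(D,1)$ for any l.c.b.\ cycle $(X,D)$ which untwists $(X,P,\De)$.
\end{lemma}
\begin{proof}
Suppose that $P_1a\De_2 \doteq \De_1aP_2$ on $\Dom P_2$, with an l.c.b.\ difference. Then \eqref{eq:SP} gives
\[
S_1\Phi_1a\Phi_2 \doteq \Lambda_1P_1a\De_2\Lambda_2 \doteq \Lambda_1\De_1aP_2\Lambda_2 \doteq \Phi_1a\Phi_2S_2,
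\]
and each difference is l.c.b.\ in $a$. This proves all the compatibility statements. For the last one, take $P_1 = S_1 = D$ and $\De_1 = \Phi_1 = \Lambda_1 = 1$, and note that $Da\De - aP = \de(a)e_n\De + a(De_n\De - e_nP)$ for $a \in \C A_n$.

Let $0 \leq f \leq 1$ and let $f = 1$ on $[\ep,\|\De\|]$. By (M3) we have $\|(1-f(\De)^2)e_n\| < 1$ when $\ep$ is small, so $e_n$ is covered. Finally, $P(S+i)^{-1}$ is adjointable, because $S \doteq g(\De)^2P$. Together with \eqref{eq:res} this gives $\Phi(S+i)^{-1} = (P+i)^{-1}K$. So $a\Phi(S+i)^{-1}$ is compact by (M1).
\end{proof}

For the converse we must recover the global condition \eqref{eq:bmp} from local information.

\begin{lemma}\label{l:rho}
Let $(D,1)$ be compatible with the atlas of $(X,P,\De)$. For each $n$ there is a completely bounded map $\rho_n : \widetilde{\C A} \to \LL(X)$ such that $ae_n\Dom D \subseteq \Dom P$ and
\[
Pae_n - \De ae_nD = \De^{1/2}\rho_n(a) \quad \text{on } \Dom D
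\]
for all $a \in \widetilde{\C A}$. In particular, $D$ untwists $(X,P,\De)$.
\end{lemma}
\begin{proof}
Put $e = e_{n+1}$ and choose a chart covering $e_{n+2}$. Let $y \in \Dom D$ and $x = e_ny$. Lemma \ref{l:approx} gives vectors $w_j \in \Dom P$ with
\[
w_j \to L^*x, \qquad e\Phi w_j \to x, \qquad e\Phi Sw_j \to e_nDy + Ky.
\]
Write $P\Lambda = \Phi S + K'$. By (M2) applied to $ae$,
\[
Pae\Phi w_j = \De ae(\Phi S + K')w_j + \De^{1/2}\rho(ae)\De^{1/2}\Lambda w_j.
\]
Since $P$ is closed, we may let $j \to \infty$. This proves the claim with
\[
\rho_n(a) = \De^{1/2}aK + \big(\De^{1/2}aeK' + \rho(ae)\De^{1/2}\Lambda\big)L^*e_n. \qedhere
\]
\end{proof}

\subsection{Twisting a cycle}
\begin{lemma}\label{l:twist}
Let $(X,D)$ be an l.c.b.\ cycle over $\C A_c$. Put $k = \sum_n\ep_ne_n$ with $\ep_n > 0$, and let $P_k$ be the closure of $kDk$ on $\Dom D$.
\begin{enumerate}
\item If the $\ep_n$ are small enough, then $(X,P_k,k^2)$ is an unbounded modular cycle which is untwisted by $D$.
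\item If $D$ untwists $(X,P,\De)$ and the $\ep_n$ are small enough, then $(X,P,\De)$ is a bounded modular perturbation of $(X,P_k,k^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $a \mapsto \de(e_pae_q)$ is completely bounded on $\widetilde{\C A}$; call its norm $c_{pq}$. Require
\[
\ep_n \leq 2^{-n}\big(1 + \|\de(e_n)\| + \max_{p,q \leq n}c_{pq}\big)^{-1}.
\]
Then $k$ is differentiable, and $\sum \ep_p\ep_qc_{pq} < \infty$. So $kak$ is differentiable for $a \in \widetilde{\C A}$, and $\rho(a) = \de(kak)$ is completely bounded.

By Lemma \ref{l:kSk}, $P_k$ is selfadjoint and regular. If $kx \in \Dom D$, then $x \in \Dom P_k^* = \Dom P_k$ and $P_kx = kDkx$. Hence on the core $\Dom D$ we have
\[
P_kak^2 - k^2aP_k = k\rho(a)k, \qquad Dk^2 = P_k + \de(k)k,
\]
and both identities extend to $\Dom P_k$. The first is (M2). The second shows that $D$ untwists the triple, and that $k^2(P_k+i)^{-1} = (D+i)^{-1}K$. As $k$ is strictly positive in $A$, this gives (M1). Strict positivity also gives (M3) and the density of the image of $k^2$.

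(2) By Lemma \ref{l:modatlas} we may apply Lemma \ref{l:rho}. Require also that $\sum_n\ep_n\|\rho_n\|_{\rm cb} < \infty$, and put $\rho' = \sum_n\ep_n\rho_n$. Since $P$ is closed, $Pak - \De akD = \De^{1/2}\rho'(a)$ on $\Dom D$. Composing with $k$ on the right gives
\[
Pak^2 - \De aP_k = \De^{1/2}\rho'(a)k
\]
on $\Dom D$, and hence on $\Dom P_k$. This is \eqref{eq:bmp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:untwist}]
By Lemmas \ref{l:modatlas} and \ref{l:rho}, an l.c.b.\ cycle untwists $(X,P,\De)$ exactly when it is compatible with its atlas. Theorem \ref{t:glue} gives existence and uniqueness. By Lemma \ref{l:modatlas} and Proposition \ref{p:trans}, the same cycle untwists every bounded modular perturbation of $(X,P,\De)$. So we obtain a homomorphism $UK_*(\C A,C) \to \Psi_*^{\rm cb}(\C A_c,C)$. It is surjective by Lemma \ref{l:twist}$(1)$.

If two modular cycles have the same image, then after a unitary equivalence they are untwisted by the same $D$. By Lemma \ref{l:twist}$(2)$, both are bounded modular perturbations of one cycle $(X,P_k,k^2)$. This proves injectivity and the last statement.
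\end{proof}

\subsection{Comparison of products}
Let $\C B$ also have local units, and let $\C X$ be a compact operator $*$-correspondence from $\C A$ to $\C B$. Then $\sX = \bigcup_m\C Xe_m$ is a local correspondence from $\C A_c$ to $\C B_c$. For a Morita equivalence it contains $\bigcup_n e_n\C We_n$, so it defines the same product as in Section \ref{s:opalg}.

Let $(Y,P,\Ga)$ be a modular cycle from $\C B$ to $C$. Choose generators $\xi_p \in \C X$ of $X$ such that the row $(\xi_1,\xi_2,\ldots)$ converges in the matrix norms of $\C X$, and put $\Xi = (T_{\xi_p}^*)_p : X \hot_B Y \to \ell^2(\mathbb N,Y)$. Kaad's product \cite[Section 10]{Kaa:MI} is the triple $(X \hot_B Y, P_\xi, \Ga_\xi)$, where $P_\xi$ is the closure of $\Xi^*\diag(P)\Xi$ and $\Ga_\xi = \Xi^*\diag(\Ga)\Xi$.

\begin{prop}\label{p:compare}
If an l.c.b.\ cycle $(Y,D)$ untwists $(Y,P,\Ga)$, then $D_X$ untwists $(X \hot_B Y, P_\xi, \Ga_\xi)$.
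\end{prop}
\begin{proof}
Let $\eta = \eta_0e_m$ with $\eta_0 \in \C X$. Then $\Xi T_\eta$ is the column $(b_pe_m)_p$, where the column of the elements $b_p = \inn{\xi_p,\eta_0}$ converges in the matrix norms of $\C B$. By Lemma \ref{l:rho},
\[
Pb_pe_m - \Ga b_pe_mD = \Ga^{1/2}\rho_m(b_p) \quad \text{on } \Dom D.
\]
Since $\rho_m$ is completely bounded, the right sides form a bounded adjointable column. Applying $\Xi^*$ gives $P_\xi T_\eta \doteq \Ga_\xi T_\eta D$ for all $\eta \in \sX$.

Now take a chart $(S,\Phi)$ of the product atlas covering $e_{n+2}$. We have just shown that $P_\xi e_{n+1}\Phi^* \doteq \Ga_\xi e_{n+1}\Phi^*S$. Apply this to the vectors $w_j$ which Lemma \ref{l:approx} attaches to $x = e_ny$, where $y \in \Dom D_X$, and let $j \to \infty$. We obtain $e_ny \in \Dom P_\xi$ and $P_\xi e_n \doteq \Ga_\xi e_nD_X$. Hence $P_\xi a \doteq \Ga_\xi aD_X$ for all $a \in \C A_c$.
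\end{proof}

\section{Counterexamples}\label{s:counter}
\subsection{Compact supports are needed}
We say \emph{$q$-summable} for summability with respect to the Schatten ideal $\C L^q$. The Dirac operator on the circle is a spectral triple over $C^1(\mathbb T)$. It is $q$-summable for all $q > 1$ and non-trivial in $K$-homology.

\begin{prop}
There is an operator $*$-algebra $\C A$ with local units, Morita equivalent to $C^1(\mathbb T)$, such that every odd $q$-summable spectral triple over $\C A$ with $q < 3$ is trivial in $K$-homology.
\end{prop}
\begin{proof}
Let $E_{mn}$ be the matrix units and let $\kappa = \diag(1,1/2,1/3,\ldots)$. On the finite matrices over $C^1(\mathbb T)$, the formula
\[
\pi(a) = \begin{pmatrix} \kappa^{-1}a\kappa & 0 \\ \kappa a'\kappa & \kappa a\kappa^{-1} \end{pmatrix}
\]
defines an algebra homomorphism. Let $\C A$ be the completion in the matrix norms $\max\{\|a\|_\infty, \|\pi(a)\|_\infty, \|\pi(a^*)\|_\infty\}$. Convergence in this norm implies $C^1$-convergence of each entry. So $\C A$ embeds in the algebra $A$ of continuous functions from $\mathbb T$ to the compact operators. It has the local units $E_{11} + \cdots + E_{nn}$. The projection $p = E_{11}$ is full and $p\C Ap = C^1(\mathbb T)$. Hence the two algebras are Morita equivalent by the result on full hereditary subalgebras in \cite[Section 13.1]{Kaa:MI}.

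Let $(H,D)$ be an odd $q$-summable spectral triple over $\C A$. Its derivation is bounded on $\C A$ by the closed graph theorem. Let $z$ be the coordinate on $\mathbb T$ and put $u = zp$. We have
\[
u^m = E_{1n}(z^mE_{nn})E_{n1}, \qquad \|E_{1n}\|_{\C A} = n, \qquad \|z^mE_{nn}\|_{\C A} \leq 1 + m/n^2.
\]
The Leibniz rule, with $n$ close to $m^{1/3}$, gives $\|[D,u^m]\| = O(m^{1/3})$.

The operator $D_p = pDp$ on $pH$ is selfadjoint with resolvent in $\C L^q$. So it has $O(\lambda^q)$ eigenvalues in $[-\lambda,\lambda]$. The spectral flow along the straight line from $D_p$ to $u^mD_pu^{-m}$ is, up to sign, $m$ times the index pairing of $D$ with $u$. Along this line the eigenvalues move by at most $\|[D,u^m]\|$. So the spectral flow is $O(m^{q/3})$. For $q < 3$ the pairing must vanish, and it detects $K^1(A) \cong \mathbb Z$.
\end{proof}

Thus no bijection between the spectral triples over $\C A$ and those over $C^1(\mathbb T)$ respects both $K$-homology and summability.

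\subsection{Locally bounded perturbations are needed}
The finite matrices $\sA$ are Morita equivalent to $\cc$. The operators $0$ and $N = \diag(1,2,3,\ldots)$ on $\ell^2(\mathbb N)$ are spectral triples over $\sA$. Both satisfy \eqref{eq:conn} for the spectral triple $(\cc,0)$, and their difference is unbounded. So Theorem \ref{t:morita} is false for bounded perturbations.

The same operators, with $\De = 1$, are modular spectral triples over the $C^*$-algebra $c_0$. They are equivalent by Theorem \ref{t:untwist}, but \eqref{eq:bmp} fails for $a = 1$. So the relation of bounded modular perturbation is not transitive, a point left open in \cite[Section 9]{Kaa:MI}, and the number two in Theorem \ref{t:untwist} is optimal.

\subsection{Untwisting can fail without local units}
Let $\C A$ consist of the functions which are continuous on $|z| \leq 3$, holomorphic inside, and zero at $0$. Give it the supremum matrix norms, the involution $a^*(z) = \overline{a(\bar z)}$, and the $C^*$-norm $\sup_n|a(1/n)|$. Its $C^*$-completion is $c_0$.

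\begin{prop}
There is a modular spectral triple over $\C A$ which is not untwisted by any spectral triple over any dense $*$-subalgebra of $c_0$.
\end{prop}
\begin{proof}
Let $\mu$ be the measure with mass $2^{-n}$ at $1/n$. For $j \geq 1$, let $\nu_j$ be the divided difference at $1,1/2,\ldots,1/(j+1)$. It is a real measure with mass $j+1$ at $1$. For $f$ holomorphic in the disc and continuous up to the boundary, possibly matrix valued,
\begin{equation}\label{eq:cauchy}
\nu_j(f) = \frac{1}{2\pi i}\oint_{|z|=3}\frac{f(z)\,dz}{\prod_{n \leq j+1}(z-1/n)}, \qquad \|\nu_j(f)\| \leq 3 \cdot 2^{-j-1}\|f\|_\infty.
\end{equation}
Choose $t_j \in (0,1]$ such that $\mu_j = \mu + t_j\nu_j$ lies between $\mu/2$ and $2\mu$. Put
\[
H_j = L^2(\mu) \oplus L^2(\mu_j), \qquad Y_j = \ell^2 \oplus \ell^2, \qquad S_j = \frac{2^j}{t_j}\begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}.
\]
Let $\Phi_j : H_j \to Y_j$ act on each summand by the moments $f \mapsto (4^{-r}\int t^rf)_{r \geq 0}$. These maps are compact, injective and uniformly bounded, and on each summand $\Phi_j^*y = \sum_r4^{-r}y_rt^r$. Let $H$, $S$ and $\Phi$ be the direct sums over $j$, let $c_0$ act by multiplication, and put
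\[
P = \bigoplus_j\Phi_j^*S_j\Phi_j, \qquad \De = \Phi^*\Phi.
\]
The operator $P$ is selfadjoint. The commutator $[S_j,\Phi_ja\Phi_j^*]$ is off-diagonal, with entries
\begin{equation}\label{eq:off}
\pm 2^j\big(4^{-r-s}\nu_j(t^{r+s}a)\big)_{r,s}.
\end{equation}
By \eqref{eq:cauchy}, the map $a \mapsto \de(\Phi a\Phi^*)$ is completely bounded on $\widetilde{\C A}$. Since $Pa\De - \De aP = \Phi^*\de(\Phi a\Phi^*)\Phi$, the polar decomposition of $\Phi$ gives (M2).

The indicator function of $1/n$ can be approximated by polynomials in $L^2(\mu)$, and hence in all $L^2(\mu_j)$ at once. So each minimal projection of $c_0$ acts as a norm limit of operators $\Phi^*K$. This gives (M3). The identity $S\Phi\De = \Phi P + \de(\Phi\Phi^*)\Phi$ shows that $\Phi\De(P+i)^{-1}$ has norm $O(2^{-j})$ on $H_j$. Thus $\De^2(P+i)^{-1}$ is compact, and (M1) follows from (M3).

Suppose that $D$ untwists $(H,P,\De)$ over a dense $*$-subalgebra $\sA$. Let $p \in c_0$ be the indicator function of the point $1$. Choose a selfadjoint $a \in \sA$ with $\|a-p\| < 1/4$. Then $p = g(a)a$ for a smooth $g$, so $Dp\De \doteq pP$. Taking adjoints gives $Pp \doteq \De pD$. Therefore
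\[
Pp\De \doteq \De pDp\De \doteq \De pP.
\]
On $H_j$, however, $Pp\De - \De pP = \Phi_j^*[S_j,\Phi_jp\Phi_j^*]\Phi_j$. By \eqref{eq:off}, its off-diagonal entries are $\pm2^j(j+1)\,v\inn{v,\cdot}$, where $v(t) = \sum_r(t/16)^r \geq 1$. These are unbounded in $j$, which is a contradiction.
\end{proof}

\section{Geometric examples}\label{s:geo}
Let $M$ be a smooth, second countable manifold without boundary. Choose $e_n \in C_c^\infty(M)$ with $0 \leq e_n \leq 1$, such that $e_{n+1} = 1$ near the support of $e_n$ and the supports exhaust $M$.

\subsection{Arbitrary Riemannian metrics}
For a Riemannian metric $g$, let $C_0^1(M,g)$ be the completion of $C_c^\infty(M)$ in the $C^1$ matrix norms of \cite[Section 13.2]{Kaa:MI}. It is shown there that its unbounded bivariant $K$-theory is unchanged by a conformal factor $\alpha$ for which $(1+\alpha)^{-2}g(d\alpha,d\alpha)$ is bounded.

\begin{cor}
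The monoid $UK_*(C_0^1(M,g),C)$ does not depend on $g$.
\end{cor}
\begin{proof}
For every $g$ the algebra $\C A_c$ is $C_c^1(M)$. Two metrics are comparable on each compact set, so they give the same l.c.b.\ maps. Apply Theorem \ref{t:untwist}.
\end{proof}

\subsection{Crossed products by discrete groups}
Let a countable discrete group $G$ act freely and properly on $M$, and let $\alpha$ be the induced action on functions. In \cite[Section 13.3]{Kaa:MI} the derivatives of the diffeomorphisms are assumed to be uniformly bounded. Here no metric is needed.

\begin{cor}
There is an isomorphism
\[
\Psi_*\big(C_c(G,C_c^\infty(M)),C\big) \cong \Psi_*\big(C_c^\infty(M/G),C\big),
\]
and for $C = \cc$ it preserves $\C I$-summability in both directions.
\end{cor}
\begin{proof}
Both algebras are local. The usual imprimitivity bimodule between $C_0(M) \rtimes_r G$ and $C_0(M/G)$ is the completion of $C_c^\infty(M)$, with inner products $\sum_g\xi\,\alpha_g(\bar\eta)U_g$ and $\sum_g\alpha_g(\bar\xi\eta)$. By properness these lie in the two local algebras. Apply Theorem \ref{t:morita}.
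\end{proof}

\subsection{Elliptic operators on incomplete manifolds}
\begin{cor}
Let $D_0$ be a symmetric elliptic first order differential operator on a hermitian vector bundle $E$ over a Riemannian manifold $M$. There is a spectral triple $(L^2(M,E),D)$ over $C_c^\infty(M)$ such that $\Dom D$ contains the smooth compactly supported sections and $(D-D_0)a$ is bounded for all $a \in C_c^\infty(M)$.
\end{cor}
\begin{proof}
The compactly supported symmetric operator $e_{n+1}D_0e_{n+1}$ is essentially selfadjoint, \cite[Chapter 10]{HiRo}. Let $S_n$ be its closure. The charts $(S_n,e_n)$ are compatible, since $\de(e_nae_m) = [D_0,e_nae_m]$. The chart $(S_n,e_n)$ covers $e_{n-1}$. The operator $e_n(S_n+i)^{-1}$ is compact by G\aa rding's inequality and Rellich's lemma. Apply Theorem \ref{t:glue}.
\end{proof}

In particular, $i\,d/dt$ on $(0,\infty)$ has no selfadjoint extension, but a locally bounded perturbation of it is a spectral triple over $C_c^\infty((0,\infty))$.

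\end{document}
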